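\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{$\omega$-Limit Sets of Reflection-Symmetric Almost-Periodic Parabolic Equations on $S^1$: A Proof without Invariant Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three structure theorems of Shen, Wang and Zhou for
\[
u_t=u_{xx}+f(t,u,u_x),\qquad x\in S^1=\R/2\pi\mathbb Z,
\]
with $f$ almost periodic in $t$ and even in $u_x$. An $\omega$-limit set $\Omega$ has at most two minimal subsets, because each of them passes through the top or the bottom of a fixed fiber. If $\Omega$ is hyperbolic, or is inhomogeneous with a one-dimensional center space, then it is a $1$-cover of the hull. Both cases follow from one argument, in which two solutions are exchanged on alternate time intervals and the results are shadowed. No invariant manifolds, foliations or Floquet bundles are used.
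\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of bounded solutions of
\begin{equation}\label{eq}
u_t=u_{xx}+f(t,u,u_x),\qquad t>0,\ x\in S^1=\R/2\pi\mathbb Z.
\end{equation}
Throughout, $f$ and its derivatives of order at most $2$ are almost periodic in $t$, uniformly on compact sets of $(u,p)$, and
\[
f(t,u,p)=f(t,u,-p).
\]

Write $g\cdot\tau=g(\cdot+\tau,\cdot,\cdot)$. The hull $H(f)$ is the closure of $\{f\cdot\tau:\tau\in\R\}$ under locally uniform convergence. It is compact, and the translation flow on it is minimal. Let $X=H^{2\alpha}(S^1)$, $3/4<\alpha<1$, be a fractional power space embedded in $C^1(S^1)$, with norm $\|\cdot\|$. For $g\in H(f)$, let $\varphi(t;u,g)$ denote the solution of
\begin{equation}\label{eqg}
u_t=u_{xx}+g(t,u,u_x)
\end{equation}
with initial value $u\in X$. Then $\Pi^t(u,g)=(\varphi(t;u,g),g\cdot t)$ is a local skew-product semiflow on $X\times H(f)$. We fix a solution that is bounded in $X$ for $t\ge0$, and its $\omega$-limit set:
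\[
U(t)=\varphi(t;u_0,g_0),\qquad \Omega=\omega(u_0,g_0).
\]

For autonomous and time-periodic equations on the circle, limit sets were described by Matano \cite{Ma}, Chen and Matano \cite{CM}, and Sandstede and Fiedler \cite{SF}. Almost periodic equations were studied by Shen and Yi \cite{SY1,SY2} under separated boundary conditions. On the circle, Shen, Wang and Zhou first treated minimal sets \cite{SWZ1}, and then proved the following theorems \cite{SWZ}. Here $V^c$ and $V^u$ are the center and unstable spaces of the linearization along $\Omega$.

\medskip
\noindent Theorem A. {\it There are at most two minimal sets in $\Omega$. (See Theorem \ref{A}.)}

\medskip
\noindent Theorem B. {\it If $\Omega$ is hyperbolic, then it is spatially homogeneous and is a $1$-cover of $H(f)$. (See Theorem \ref{B}.)}

\medskip
\noindent Theorem C. {\it Let $\dim V^c(\Omega)=1$. Then $\Omega$ is a spatially inhomogeneous $1$-cover of $H(f)$ if $\dim V^u(\Omega)>0$, and is spatially homogeneous otherwise. (See Theorem \ref{C}.)}
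\medskip

In \cite{SWZ}, Theorem A is derived from the almost $1$-cover property of minimal sets \cite{SWZ1}, the constancy of the zero number between two minimal sets, and a separation lemma. Theorems B and C also use local invariant manifolds, their foliations, and zero number bounds on them that come from Floquet theory \cite{CLM}. Their proofs split into cases according to the number of minimal sets, their homogeneity, and the parity of $\dim V^u$. The extension \cite{SWZ3} to equations without reflection symmetry also works with invariant manifolds. In \cite{SWZ4}, a version of Theorem A modulo shifts is obtained without them, through a constancy lemma tied to Floquet theory. Zhou \cite{Z} proves an abstract counterpart of Theorem A using nested cones and exponential separation.

The proofs below rest on three observations.
\begin{enumerate}
\item Every orbit in $\Omega$ starting over $g_0$ accumulates at one of two extremal points of that fiber. This gives Theorem A with no prior knowledge of minimal sets.
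\item Under hyperbolicity, two solutions that keep approaching each other and separating can be exchanged at each approach. Shadowing then produces two even solutions whose difference has a multiple zero at arbitrarily large times, which is impossible.
\item In the inhomogeneous case of Theorem C, the elements of $\Omega$ are even about a common point and the center direction $u_x$ is odd. So $\Omega$ is hyperbolic within the even functions, and the proof of Theorem B applies unchanged.
\end{enumerate}
We take as known only the basic theory of parabolic equations, the zero number theorem, and the Sacker--Sell splitting needed to state Theorems B and C.

Several ingredients are borrowed, although we prove them here. The reflection argument of Proposition \ref{sym} is that of Chen and Matano \cite{CM}, as adapted in \cite{SWZ}. Lemma \ref{limit}, the inclusion $u_x\in V^c$, and the idea of ordering maxima by comparing with all shifts appear in \cite{SWZ1,SWZ,SWZ4}. Reaching a $1$-cover by ruling out two-sided proximal pairs is the strategy of \cite{SY1,SY2,SWZ}. Lemma \ref{shadow} is a form of the classical limit shadowing lemma \cite{CLP,Pi}, and shadowing spliced orbits is familiar from the construction of horseshoes \cite{Pa}. Our contribution is the use of these tools in the three observations above.

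Section 2 collects the standard facts. Theorems A, B and C are proved in Sections 3, 4 and 5. Section 6 contains an example concerning a misprint in the detailed form of Theorem A in \cite{SWZ}.

\section{Preliminaries}

\subsection{Basic notions}

Let $d$ be the sum metric on $X\times H(f)$. A compact invariant set is a {\it $1$-cover} if it has exactly one point over each $g\in H(f)$. It is {\it spatially homogeneous} if $u$ is constant for each of its points $(u,g)$, and {\it spatially inhomogeneous} if $u$ is constant for none of them.

We use the following standard facts \cite{He,SY3}. A bounded forward orbit has compact closure. Its $\omega$-limit set is nonempty, compact, connected and invariant, and $\Pi^t$ extends to a flow on it, written $\omega\cdot t$. In particular, if $t_n\to\infty$ and $\Pi^{t_n}(u_0,g_0)\to\omega$, then $\Pi^{t_n+t}(u_0,g_0)\to\omega\cdot t$ for each $t\in\R$. Every nonempty compact invariant set contains a minimal set, and it projects onto $H(f)$ because $H(f)$ is minimal. For fixed $T>0$, the map $\varphi(T;u,g)$ is defined on an open set and differentiable in $u$, and $D_u\varphi(T;u,g)$ is norm continuous in $(u,g)$.

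The shifts $\sigma_au=u(\cdot+a)$ and the reflections $\rho_au=u(2a-\cdot)$ are isometries of $X$. They send solutions of \eqref{eqg} to solutions.

\subsection{The zero number}

Let $z(w)$ be the number of zeros of $w\in C^1(S^1)$. If all zeros of $w$ are simple, then $z$ is constant on a $C^1$-neighborhood of $w$. The difference of two solutions of \eqref{eqg} solves a linear equation $w_t=w_{xx}+bw_x+cw$ with continuous coefficients, so the zero number theorem takes the following form.

\begin{lemma}[\cite{An,Ch}]\label{zero}
Let $w\not\equiv0$ be the difference of two solutions of \eqref{eqg} on $(\tau,\infty)$, $\tau\ge-\infty$. Then $z(w(t))$ is finite and nonincreasing. If $w(t_0)$ has a multiple zero, then $z(w(t_1))>z(w(t_2))$ whenever $\tau<t_1<t_0<t_2$. In particular, multiple zeros occur at only finitely many times in each interval $[t_1,\infty)$, $t_1>\tau$.
\end{lemma}

Let $V,W$ be solutions of the same equation \eqref{eqg}, bounded as $t\to\infty$. A {\it limit pair} of $(V,W)$ is a limit of $(V(t_n),W(t_n))$ with $t_n\to\infty$.

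\begin{lemma}\label{limit}
If $(v,w)$ is a limit pair and $v-w$ has a multiple zero, then $v=w$.
\end{lemma}

\begin{proof}
Suppose $v\ne w$. Along a subsequence, $V(t_n+t)$ and $W(t_n+t)$ converge for all $t\in\R$ to distinct solutions $v(t)$, $w(t)$ of one equation of the hull. Whenever $v(t)-w(t)$ has only simple zeros, its zero number equals the eventual value of $z(V-W)$. By Lemma \ref{zero}, such times exist on both sides of $t=0$. So the zero number does not drop at $t=0$, and $v-w$ has no multiple zero.
\end{proof}

\subsection{Invariant subspaces of the linearized equation}

For $\omega=(u,g)\in\Omega$, let $u(t)$ be the entire solution through $\omega$. Then $\Psi(t,\omega)=D_u\varphi(t;u,g)$ is the solution operator of
\begin{equation}\label{lin}
\psi_t=\psi_{xx}+g_p(t,u(t),u_x(t))\psi_x+g_u(t,u(t),u_x(t))\psi.
\end{equation}
The coefficients are bounded uniformly in $\omega$, so parabolic smoothing \cite{He} gives
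\begin{equation}\label{smooth}
\|\Psi(1,\omega)\xi\|\le C\|\xi\|_{L^\infty}\qquad(\omega\in\Omega,\ \xi\in X).
\end{equation}

The set $\Omega$ is {\it hyperbolic} if $0$ is not in the Sacker--Sell spectrum of $\Psi$. Choose $\lambda_-<0<\lambda_+$ outside the spectrum, so that the spectrum between them is the spectral interval containing $0$, or is empty in the hyperbolic case. The exponential dichotomies at $\lambda_\pm$ give an invariant splitting
\[
X=V^s(\omega)\oplus V^c(\omega)\oplus V^u(\omega)
\]
with the following properties \cite{CL,SS}. The projections $P^s(\omega),P^c(\omega),P^u(\omega)$ are strongly continuous in $\omega$. The spaces $V^c,V^u$ have constant finite dimensions $\dim V^c(\Omega)$, $\dim V^u(\Omega)$, and $\Psi$ is invertible on them. Hyperbolicity means $V^c=\{0\}$. For some $K$,
\begin{equation}\label{ed}
\|\Psi(t,\omega)P^s(\omega)\|\le Ke^{\lambda_-t},\qquad
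\|\Psi(-t,\omega)P^u(\omega)\|\le Ke^{-\lambda_+t}\qquad(t\ge0).
\end{equation}
Finally, the spaces are characterized by growth rates:
\begin{itemize}
\item $\xi\in V^s(\omega)$ (resp.\ $V^s(\omega)\oplus V^c(\omega)$) if and only if $\Psi(t,\omega)\xi$ is $O(e^{\lambda_-t})$ (resp.\ $O(e^{\lambda_+t})$) as $t\to\infty$;
\item $\xi\in V^u(\omega)$ (resp.\ $V^c(\omega)\oplus V^u(\omega)$) if and only if $\xi$ has a backward continuation under \eqref{lin} that is $O(e^{\lambda_+t})$ (resp.\ $O(e^{\lambda_-t})$) as $t\to-\infty$.
\end{itemize}

\begin{lemma}\label{linear}
Let $\omega=(u,g)\in\Omega$.
\begin{itemize}
\item[\rm(a)] $u_x\in V^c(\omega)$.
\item[\rm(b)] A shift or reflection that fixes $u$ commutes with $\Psi(t,\omega)$, $P^s(\omega)$, $P^c(\omega)$ and $P^u(\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Differentiating \eqref{eqg} in $x$ shows that $u_x(t)$ is an entire solution of \eqref{lin}. It is bounded in $L^\infty$, hence in $X$ by \eqref{smooth}. So $u_x$ lies in both $V^s\oplus V^c$ and $V^c\oplus V^u$.

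(b) By forward and backward uniqueness, the isometry fixes $u(t)$ for all $t\in\R$. It therefore sends solutions of \eqref{lin} to solutions with the same growth rates.
\end{proof}

\section{Minimal sets in an $\omega$-limit set}

In this section we prove Theorem A in its detailed form.

\begin{theorem}\label{A}
The set $\Omega$ has at most two minimal subsets, and one of the following holds.
\begin{itemize}
\item[\rm(i)] $\Omega$ is minimal.
\item[\rm(ii)] $\Omega$ has exactly one minimal subset $M_1\ne\Omega$. The $\alpha$- and $\omega$-limit sets of each point of $\Omega\setminus M_1$ contain $M_1$.
\item[\rm(iii)] $\Omega$ has exactly two minimal subsets $M_1,M_2$, and $\Omega\ne M_1\cup M_2$. Each $\alpha$- or $\omega$-limit set of a point of $\Omega\setminus(M_1\cup M_2)$ either contains both, or contains one and is disjoint from the other.
\end{itemize}
\end{theorem}

\begin{remark}\label{misprint}
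In the arXiv text of \cite[Theorem 3.1]{SWZ}, the inclusions in (ii) are printed in the opposite direction. The form above is the one proved and used there. The printed form is false; see Section 6.
\end{remark}

We begin with the symmetry of $\Omega$.

\begin{proposition}\label{sym}
There is $x_0\in S^1$ such that $\rho_{x_0}u=u$ and $u(x_0)=\max u$ for all $(u,g)\in\Omega$.
\end{proposition}

\begin{proof}
Let $(u,g),(v,h)\in\Omega$ and $a\in S^1$. The pair $(u,\rho_au)$ is a limit pair of $(U,\rho_aU)$, and $u-\rho_au$ vanishes at $a$ with derivative $2u_x(a)$. By Lemma \ref{limit}, $u$ is even about each of its critical points. Thus twice the distance between two critical points is a period of $u$, and a nonconstant $u$ has only finitely many critical points. By Lemma \ref{zero} applied to $U-\rho_aU$, the function $U_x(t,a)$ is either identically zero or nonzero for all large $t$. Hence
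\begin{equation}\label{sign}
u_x(a)v_x(a)\ge0.
\end{equation}

If $\Omega$ is spatially homogeneous, any $x_0$ will do. Otherwise take $(u,g)\in\Omega$ with $u$ nonconstant, and let $x_0$ be a maximum point of $u$. Then $u_x>0$ just to the left of $x_0$ and $u_x<0$ just to the right. By \eqref{sign}, the corresponding weak inequalities hold for every $(v,h)\in\Omega$. So $v_x(x_0)=0$, and $v$ is even about $x_0$. If $v$ is nonconstant, it decreases from $x_0$ to its next critical point $x_1$. Being even about both points, it takes all its values on $[x_0,x_1]$. Therefore $v(x_0)=\max v$.
\end{proof}

From now on we choose the coordinate so that $x_0=0$. The solution $U$ itself need not be even, so we compare it with other solutions through its maximum.

\begin{lemma}\label{max}
Let $V$ be a bounded solution of the same equation as $U$, and put $D(t)=\max U(t)-\max V(t)$. Then $\limsup_{t\to\infty}D(t)\le0$ or $\liminf_{t\to\infty}D(t)\ge0$.
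\end{lemma}

\begin{proof}
Suppose that $\limsup D>0$. Take $t_n\uparrow\infty$ with $(U(t_n),V(t_n))\to(u,v)$ and $\max u>\max v$. For each $a\in S^1$ we have $u\ne\sigma_av$, so $u-\sigma_av$ has only simple zeros by Lemma \ref{limit}. These functions form a compact family in $C^1$, and $U(t_n)-\sigma_aV(t_n)\to u-\sigma_av$ uniformly in $a$. Hence there is $N$ such that
\[
z\big(U(t_n)-\sigma_aV(t_n)\big)=z(u-\sigma_av)\qquad\text{for all }n\ge N,\ a\in S^1.
\]
By Lemma \ref{zero}, no function $U(t)-\sigma_aV(t)$ with $t>t_N$ has a multiple zero. If $D(t)=0$, shifting a maximum point of $V(t)$ onto one of $U(t)$ would produce such a zero. So the continuous function $D$ does not vanish on $(t_N,\infty)$, and it is positive there.
\end{proof}

Among the points $(u,g_0)$ of $\Omega$, choose $(u^+,g_0)$ with $u(0)$ largest and $(u^-,g_0)$ with $u(0)$ smallest.

\begin{lemma}\label{extreme}
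For every $(v_0,g_0)\in\Omega$ there are $t_n\to\infty$ such that $\Pi^{t_n}(u_0,g_0)$ and $\Pi^{t_n}(v_0,g_0)$ both converge to $(u^+,g_0)$, or both converge to $(u^-,g_0)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{max} to $V(t)=\varphi(t;v_0,g_0)$. If $\limsup D\le0$, choose $t_n\to\infty$ such that $\Pi^{t_n}(u_0,g_0)\to(u^+,g_0)$ and $V(t_n)$ converges, say to $v$. Then $(v,g_0)\in\Omega$, and
\[
u^+(0)=\max u^+\le\max v=v(0)\le u^+(0).
\]
So the even function $u^+-v$ has a multiple zero at $0$, and $v=u^+$ by Lemma \ref{limit}. If $\liminf D\ge0$, use $u^-$ and reverse the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A minimal set $M\subset\Omega$ has a point over $g_0$. By Lemma \ref{extreme}, it contains $(u^+,g_0)$ or $(u^-,g_0)$. Distinct minimal sets are disjoint, so there are at most two. If there are two, their union is not the connected set $\Omega$. Finally, the $\alpha$- or $\omega$-limit set of a point of $\Omega$ is a nonempty compact invariant subset of $\Omega$. It contains some minimal set, and it contains every minimal set that it meets. This gives (i)--(iii).
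\end{proof}

Lemma \ref{extreme} also shows that points in one fiber of a minimal set are two-sided proximal.

\begin{corollary}\label{prox}
Let $(u,g),(v,g)$ lie in a minimal set $M$, and let $u(t),v(t)$ be the entire solutions through them. Then $\liminf\|u(t)-v(t)\|=0$, both as $t\to\infty$ and as $t\to-\infty$.
\end{corollary}

\begin{proof}
Since $M=\omega(u,g)$, the first assertion follows from Lemma \ref{extreme} with $(u,g)$ in place of $(u_0,g_0)$. For the second, take $t_n\to-\infty$ along which the two orbits converge to $(u^*,g^*),(v^*,g^*)\in M$. Given $\varepsilon>0$, the first assertion gives $s$ with $\|u^*(s)-v^*(s)\|<\varepsilon$. Then $\|u(t_n+s)-v(t_n+s)\|<\varepsilon$ for large $n$.
\end{proof}

\section{The hyperbolic case}

\begin{theorem}\label{B}
If $\dim V^c(\Omega)=0$, then $\Omega$ is spatially homogeneous and is a $1$-cover of $H(f)$.
\end{theorem}

Let $X_e=\{u\in X:\rho_0u=u\}$, so that $\Omega\subset X_e\times H(f)$. For the covering property we need hyperbolicity only in the even directions:
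\begin{equation}\tag{H}\label{H}
P^c(\omega)X_e=\{0\}\qquad\text{for all }\omega\in\Omega.
\end{equation}

\begin{proposition}\label{cover}
If \eqref{H} holds, then $\Omega$ is a $1$-cover of $H(f)$.
\end{proposition}

We assume \eqref{H} in the two lemmas that prepare the proof. Fix $T>0$ so large that both bounds in \eqref{ed} are at most $1/8$ at $t=T$, and put $F_n(u)=\varphi(T;u,g_0\cdot nT)$. A {\it pseudo-orbit} is a sequence $(p_n)$ in $X$, defined for large $n$, such that
\[
d\big((p_n,g_0\cdot nT),\Omega\big)\to0\qquad\text{and}\qquad p_{n+1}-F_n(p_n)\to0.
\]
For example, $(U(nT))$ is a pseudo-orbit. Since $\Omega$ is compact, the continuity of $\varphi(T;\cdot,\cdot)$ and $D_u\varphi(T;\cdot,\cdot)$ at the points of $\Omega$ is uniform. In particular, adding a null sequence to a pseudo-orbit gives a pseudo-orbit.

\begin{lemma}\label{shadow}
For every pseudo-orbit $(p_n)$, equation \eqref{eqg} with $g=g_0$ has a bounded even solution $W$, defined for large $t$, with $W(nT)-p_n\to0$.
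\end{lemma}

\begin{proof}
After adding a null sequence, we may assume that $\omega_n=(p_n,h_n)\in\Omega$ for some $h_n$ whose distance from $g_0\cdot nT$ tends to $0$. Then $d(\omega_n\cdot T,\omega_{n+1})\to0$. Put
\[
A_n=\Psi(T,\omega_n),\qquad S_n=P^s(\omega_n\cdot T),\qquad B_n=\Psi(-T,\omega_n\cdot T)P^u(\omega_n\cdot T).
\]
These operators preserve $X_e$ by Lemma \ref{linear}(b), and \eqref{H} gives $S_n+A_nB_n=I$ on $X_e$. From \eqref{ed} and $\|A_n-\Psi(T,\omega_{n-1}\cdot T)\|\to0$ we get
\[
\|S_n\|\le K,\qquad \|B_n\|\le\tfrac18,\qquad \|A_nS_{n-1}\|\le\tfrac18+o(1).
\]

Let $E$ be the Banach space of null sequences $(w_n)_{n\ge N}$ in $X_e$, with the supremum norm. We seek $w\in E$ with $p_{n+1}+w_{n+1}=F_n(p_n+w_n)$. This is the equation $Lw=R(w)$, where
\[
(Lw)_n=w_{n+1}-A_nw_n,\qquad R(w)_n=F_n(p_n+w_n)-p_{n+1}-A_nw_n.
\]
Define $G:E\to E$ by $(Gy)_n=S_{n-1}y_{n-1}-B_ny_n$, with $y_{N-1}=0$. Then $\|G\|\le K+1$ and
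\[
(LGy)_n=y_n-B_{n+1}y_{n+1}-A_nS_{n-1}y_{n-1},
\]
so $\|I-LG\|\le1/3$ for large $N$. With $w=Gy$, the equation becomes
\begin{equation}\label{fix}
y=(I-LG)y+R(Gy).
\end{equation}
We have $\|DF_n(p_n+\xi)-A_n\|\to0$ as $(n,\xi)\to(\infty,0)$. So for some $r>0$ and all large $N$, the map $y\mapsto R(Gy)$ sends the closed $r$-ball of $E$ into $E$ with Lipschitz constant at most $1/6$. Increase $N$ until $\|R(0)\|\le r/2$. The right side of \eqref{fix} is then a $\frac12$-contraction of this ball into itself, and it has a fixed point.

The resulting even solution, with $W(nT)=p_n+w_n$, is bounded because $(W(nT),g_0\cdot nT)$ approaches the compact invariant set $\Omega$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{swap}
If two pseudo-orbits satisfy $\liminf\|p_n-q_n\|=0$, then $p_n-q_n\to0$.
\end{lemma}

\begin{proof}
Otherwise there are integers $m_1<n_1<m_2<n_2<\cdots$ with
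\[
p_{m_k}-q_{m_k}\to0,\qquad (p_{n_k},q_{n_k})\to(u,v),\qquad u\ne v.
\]
By Lemma \ref{shadow}, $(u,v)$ is a limit pair of two even solutions. Hence $u(0)\ne v(0)$ by Lemma \ref{limit}.

Exchange $p_n$ and $q_n$ for $m_k\le n<m_{k+1}$ whenever $k$ is odd. Since $p_{m_k}-q_{m_k}\to0$, the two new sequences are again pseudo-orbits. Let $W_1,W_2$ be even solutions that shadow them. Then
\[
W_1(n_kT,0)-W_2(n_kT,0)=(-1)^k\big(u(0)-v(0)\big)+o(1).
\]
So $W_1-W_2\not\equiv0$ vanishes at $x=0$ at arbitrarily large times. These zeros are multiple because $W_1-W_2$ is even. This contradicts Lemma \ref{zero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
On the compact closure of the orbit of $(u_0,g_0)$, the maps $\Pi^t$, $0\le t\le T$, are equicontinuous. This lets us pass between real times and multiples of $T$ when comparing solutions.

{\it Step 1: $\Omega$ is minimal.} Let $M\subset\Omega$ be minimal, and let $V(t)=\varphi(t;v_0,g_0)$ with $(v_0,g_0)\in M$. By Lemma \ref{extreme}, $\liminf\|U(nT)-V(nT)\|=0$. By Lemma \ref{swap}, $U(t)-V(t)\to0$. Hence $\Omega=\omega(v_0,g_0)=M$.

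{\it Step 2: each fiber is a single point.} Let $(u,g),(v,g)\in\Omega$. Choose integers $n_k\to\infty$ and $s_k\to s$ in $[0,T]$ with $\Pi^{n_kT-s_k}(u_0,g_0)\to(u,g)$. Replacing both points by their images under the injective map $\Pi^s$, we may assume that $\Pi^{n_kT}(u_0,g_0)\to(u,g)$. Let $u(t),v(t)$ be the entire solutions through the two points. By Step 1 and Corollary \ref{prox}, there are integers $a_k<0<b_k$ with
\[
\|u(jT)-v(jT)\|<1/k\qquad\text{for }j=a_k,b_k.
\]
Keeping $a_k,b_k$ fixed, replace $(n_k)$ by a subsequence so sparse that $n_{k+1}+a_{k+1}>n_k+b_k+1$ and
\[
d\big(\Pi^{(n_k+j)T}(u_0,g_0),\Pi^{jT}(u,g)\big)<1/k\qquad\text{for }a_k\le j\le b_k.
\]
We now insert pieces of $v$ into $U$. Put
\[
q_{n_k+j}=v(jT)\quad(a_k\le j\le b_k),\qquad q_n=U(nT)\quad\text{for all other }n.
\]
On the $k$-th block, $(q_n,g_0\cdot nT)$ follows the orbit of $(v,g)\in\Omega$ to within $1/k$. At both ends of that block, $\|q_n-U(nT)\|<2/k$. Thus $(q_n)$ is a pseudo-orbit, and it agrees with $(U(nT))$ infinitely often. Lemma \ref{swap} gives
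\[
v-u=\lim_{k\to\infty}\big(q_{n_k}-U(n_kT)\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{linear}(a), $u_x=0$ for all $(u,g)\in\Omega$. Since $P^c=0$, Proposition \ref{cover} applies.
\end{proof}

\section{The case of a $1$-dimensional center space}

\begin{theorem}\label{C}
Suppose that $\dim V^c(\Omega)=1$.
\begin{itemize}
\item[\rm(i)] When $\dim V^u(\Omega)>0$, the set $\Omega$ is spatially inhomogeneous and is a $1$-cover of $H(f)$.
\item[\rm(ii)] When $\dim V^u(\Omega)=0$, the set $\Omega$ is spatially homogeneous.
\end{itemize}
\end{theorem}

The two cases are distinguished by the position of the constant function $\one$ in the splitting.

\begin{lemma}\label{one}
If $V^s(\omega)$ or $V^s(\omega)\oplus V^c(\omega)$ contains $\one$, then that space is all of $X$.
\end{lemma}

\begin{proof}
For $\xi\in X$, the comparison principle gives $|\Psi(t,\omega)\xi|\le\|\xi\|_{L^\infty}\Psi(t,\omega)\one$ pointwise. By \eqref{smooth}, $\|\Psi(t+1,\omega)\xi\|\le C'\|\xi\|\,\|\Psi(t,\omega)\one\|$ for $t\ge0$. Both spaces are characterized by forward growth rates, so the claim follows.
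\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\omega=(u,g)\in\Omega$.

Suppose that $u$ is constant. By Lemma \ref{linear}(b), every shift preserves the line $V^c(\omega)$, and so acts on it by $\pm1$. The sign is $+$ because $\sigma_a=\sigma_{a/2}^2$. Hence $V^c(\omega)=\R\one$, and $V^u(\omega)=\{0\}$ by Lemma \ref{one}.

Suppose that $u$ is not constant. By Lemma \ref{linear}, $V^c(\omega)$ is spanned by the odd function $u_x$, while $P^c(\omega)$ preserves $X_e$. Hence $P^c(\omega)X_e=\{0\}$, and in particular $P^c(\omega)\one=0$. If $V^u(\omega)$ were trivial, we would have $\one\in V^s(\omega)$. Lemma \ref{one} would then give $V^s(\omega)=X$, contrary to $\dim V^c(\omega)=1$. So $V^u(\omega)\ne\{0\}$.

Thus $\dim V^u(\Omega)=0$ forces the first alternative at every point, which proves (ii). If $\dim V^u(\Omega)>0$, the second alternative holds at every point. Then $\Omega$ is spatially inhomogeneous and satisfies \eqref{H}, and Proposition \ref{cover} proves (i).
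\end{proof}

\section{An example}

To justify Remark \ref{misprint}, we show that in Theorem \ref{A}(ii) the limit sets need not be contained in $M_1$. As in \cite[Example 6.1]{SWZ}, let
\[
f(t,u,p)=a(t)u,\qquad a(t)=-\sum_{k\ge1}2^{-k}\pi\sin(2^{-k}\pi t),
\]
and take $(u_0,g_0)=(\one,f)$. The solution $U(t)=\exp\sum_{k\ge1}(\cos(2^{-k}\pi t)-1)$ is bounded. We have $f\cdot2^n\to f$ and, for every $n\ge1$,
\[
U(2^n)=c:=\exp\sum_{j\ge0}\big(\cos(2^{-j}\pi)-1\big)\in(0,1).
\]
So $(c\one,f)\in\Omega$. By linearity, $c\Omega=\omega(c\one,f)\subset\Omega$, where $c$ multiplies the first coordinate. If $M\subset\Omega$ is minimal, then so are all the sets $c^kM\subset\Omega$. Two of them coincide by Theorem \ref{A}, which forces $M=\{0\}\times H(f)$. Hence case (ii) holds with $M_1=\{0\}\times H(f)$. However, $\omega(c\one,f)$ contains the point $(c^2\one,f)$, which is not in $M_1$.

\begin{thebibliography}{99}

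\bibitem{An} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{Ch} X.-Y. Chen, A strong unique continuation theorem for parabolic equations, Math. Ann. 311 (1998), 603--630.

\bibitem{CM} X.-Y. Chen and H. Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, J. Differential Equations 78 (1989), 160--190.

\bibitem{CL} S.-N. Chow and H. Leiva, Dynamical spectrum for time dependent linear systems in Banach spaces, Japan J. Indust. Appl. Math. 11 (1994), 379--415.

\bibitem{CLP} S.-N. Chow, X.-B. Lin and K. J. Palmer, A shadowing lemma with applications to semilinear parabolic equations, SIAM J. Math. Anal. 20 (1989), 547--557.

\bibitem{CLM} S.-N. Chow, K. Lu and J. Mallet-Paret, Floquet bundles for scalar parabolic equations, Arch. Rational Mech. Anal. 129 (1995), 245--304.

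\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Ma} H. Matano, Asymptotic behavior of solutions of semilinear heat equations on $S^1$, in: Nonlinear Diffusion Equations and Their Equilibrium States II, Springer, 1988, 139--162.

\bibitem{Pa} K. J. Palmer, Exponential dichotomies, the shadowing lemma and transversal homoclinic points, Dynamics Reported 1 (1988), 265--306.

\bibitem{Pi} S. Yu. Pilyugin, Shadowing in Dynamical Systems, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{SS} R. J. Sacker and G. R. Sell, Dichotomies for linear evolutionary equations in Banach spaces, J. Differential Equations 113 (1994), 17--67.

\bibitem{SF} B. Sandstede and B. Fiedler, Dynamics of periodically forced parabolic equations on the circle, Ergodic Theory Dynam. Systems 12 (1992), 559--571.

\bibitem{SWZ} W. Shen, Y. Wang and D. Zhou, Structure of $\omega$-limit sets for almost-periodic parabolic equations on $S^1$ with reflection symmetry, arXiv:1601.04906 (2016).

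\bibitem{SWZ3} W. Shen, Y. Wang and D. Zhou, Long-time behavior of almost periodically forced parabolic equations on the circle, J. Differential Equations 266 (2019), 1377--1413; see also arXiv:1701.07131.

\bibitem{SWZ1} W. Shen, Y. Wang and D. Zhou, Almost automorphically and almost periodically forced circle flows of almost periodic parabolic equations on $S^1$, J. Dynam. Differential Equations 32 (2020), 1687--1729; arXiv:1507.01709.

\bibitem{SWZ4} W. Shen, Y. Wang and D. Zhou, Almost automorphically forced flows on $S^1$ or $\R$ in one-dimensional almost periodic semilinear heat equations, Sci. China Math. 65 (2022), 1875--1894; arXiv:2007.05532.

\bibitem{SY1} W. Shen and Y. Yi, Dynamics of almost periodic scalar parabolic equations, J. Differential Equations 122 (1995), 114--136.

\bibitem{SY2} W. Shen and Y. Yi, Asymptotic almost periodicity of scalar parabolic equations with almost periodic time dependence, J. Differential Equations 122 (1995), 373--397.

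\bibitem{SY3} W. Shen and Y. Yi, Almost automorphic and almost periodic dynamics in skew-product semiflows, Mem. Amer. Math. Soc. 136 (1998), no. 647.

\bibitem{Z} D. Zhou, Robust dynamics of non-autonomous systems with nested invariant cone structures, arXiv:2210.08156.

\end{thebibliography}

\end{document}
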